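\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pr}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Vd}{V^{\#}}
\newcommand{\Rreg}{R^{\mathrm{reg}}}

\title[Sharp localization of resonances on cylinders]
{Sharp localization of high energy resonances for rough potentials on $\R^d\times\Sph^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
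We consider $-\Delta+V$ on $\R^d\times\Sph^1$ for a compactly supported potential $V$. Christiansen proved that the resonances near high thresholds approach the resonances on $\R^d$ of the average of $V$ over the circle, provided that $d$ is odd, $V$ is bounded, and the Fourier coefficients of $V$ decay like a power. We prove this in every dimension, with no decay hypothesis, for $V\in L^p$ down to the critical exponent $p=(d+1)/2$ ($p>1$ if $d=1$). We also find the optimal rate. If $p\geq2$, then near a pole of order $r$ the $r$th powers of the errors are square summable, and every square summable sequence is a lower bound for some continuous potential. We obtain the corresponding sharp rates for $p<2$ and in the Sobolev scale. As an application, no nonzero real potential in $L^p_c(\R\times\Sph^1)$, $p>1$, has the same resonances as the zero potential.
\end{abstract}

\maketitle

\section{Introduction}

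This paper concerns the high energy resonances of $-\Delta+V$ on $X=\R^d\times\Sph^1$, $d\geq1$. Christiansen \cite{Chr} discovered that near a high threshold they are approximated by the resonances of a Schr\"odinger operator on $\R^d$, whose potential is the mean of $V$ over the circle. We show that this requires no regularity of $V$, and we determine the optimal rate of approximation.

Our standing hypothesis on the complex-valued potential is
\begin{equation}\label{eq:hyp}
V\in L^p_c(X),\qquad p\geq\frac{d+1}2,\qquad p>1 .
\end{equation}
This is the full range of Lebesgue exponents in which $-\Delta+V$ can always be defined by a quadratic form. For smaller $p$ and real $V$ the form need not be bounded below. Write
\[
V(x,\theta)=\sum_{m\in\mathbb Z}V_m(x)e^{im\theta},
\]
and let $\Delta_0$ be the Laplacian on $\R^d$. Let $\Lambda$ be $\C$ if $d$ is odd, and the Riemann surface of the logarithm if $d$ is even. The cut-off resolvent $R_{V_00}(\lambda)$ of $-\Delta_0+V_0$ at the energy $\lambda^2$ continues meromorphically from $\Im\lambda>0$ to $\Lambda$.

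The thresholds of $-\Delta+V$ are the numbers $l^2$, $l\in\mathbb N_0$. Near $l^2$ we write the energy as $l^2+z^2$. Given $\rho>0$, for large $l$ the cut-off resolvent of $-\Delta+V$ continues meromorphically from the first quadrant to $\{z\in\Lambda:|z|<\rho\}$. We call its poles the \emph{resonances at the $l$th threshold}. For odd $d$ they are the resonances in the set $B_l(\rho)$ of \cite{Chr}, in the coordinate $z=\tau_l(\zeta)$ used there. Multiplicities are defined in Section~\ref{s:mult}; away from $z=0$ they agree with those of \cite{Chr}.

The main theorem of \cite{Chr}, Theorem 1.1 there, assumes that $d$ is odd and that
\begin{equation}\label{eq:old}
V\in L^\infty_c(X),\qquad \|V_m\|_{L^\infty}=O(|m|^{-\delta})\quad\text{for some }0<\delta\leq1/2 .
\end{equation}
It says that if $\lambda_0\neq0$ is a pole of $R_{V_00}$ of multiplicity $\mu$, then exactly $2\mu$ resonances at the $l$th threshold lie within $O(l^{-\delta/\mu})$ of $\lambda_0$. Our main result is the following. As usual, $p'=p/(p-1)$.

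\begin{thm}\label{t:main}
Let $d\geq1$ and let $V$ satisfy \eqref{eq:hyp}. Let $\lambda_0\in\Lambda$ be a pole of $R_{V_00}$ of order $r$ and multiplicity $\mu$, and let $D\subset\Lambda$ be a closed disk centered at $\lambda_0$ containing no other pole. Then for all large $l$ there are exactly $2\mu$ resonances at the $l$th threshold in $D$, counted with multiplicity. If $E_l$ is the largest distance from one of them to $\lambda_0$, then
\[
(E_l^{\,r})_l\in\ell^{\,\max(2,p')} .
\]
Moreover, a compact subset of $\Lambda$ containing no pole of $R_{V_00}$ contains no resonance at the $l$th threshold when $l$ is large.
\end{thm}

In particular $\sum_lE_l^{2r}<\infty$ for every bounded potential, and for every potential in $L_c^{(d+1)/2}(X)$ if $d\geq3$. We keep the notation $\lambda_0$, $r$, $D$, $E_l$ throughout.

For odd $d$ the theorem includes $\lambda_0=0$. At that point \cite[Theorem 1.3]{Chr} gives an exact count only when $r=1$. This is unavoidable with the multiplicity used there; see the end of Section~\ref{s:sharp}.

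The next theorem shows that the error is governed by just two Fourier coefficients of $V$.

\begin{thm}\label{t:coeff}
Let $V$ satisfy \eqref{eq:hyp} with $p\geq2$. Then for large $l$
\[
E_l^{\,r}\leq C\big(\|V_{2l}\|_{L^2}+\|V_{-2l}\|_{L^2}+\gamma_l\big),
\]
where $\gamma_l=o(l^{-1/2})$ and $(\gamma_l)\in\ell^a$ for every $a>1$.
\end{thm}

Under \eqref{eq:old} this gives $E_l=O(l^{-\delta/r})$. It contains the bound of \cite{Chr}, and improves it when $r<\mu$, as at a degenerate negative eigenvalue of a real $V_0$. The term $o(l^{-1/2})$ cannot be replaced by any fixed smaller rate, even for trigonometric polynomials in $\theta$; see Proposition~\ref{p:cos}.

For $V\in C_c^\infty(X)$, \cite[Theorem 1.2]{Chr} gives $E_l=O(l^{-2/\mu})$. Two derivatives in $L^2$ are enough for this, and there is a sharp bound for each smaller amount of regularity.

\begin{thm}\label{t:sob}
Let $V\in L^\infty_c(X)$ and $V-V_0\in H^s(X)$, where $0\leq s\leq2$. Then there is a sequence $(c_l)\in\ell^2$ such that for large $l$
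\[
E_l^{\,r}\leq l^{-s}c_l+Cl^{-2}.
\]
\end{thm}

The term $l^{-2}$ cannot be omitted, by \cite[Theorem 1.6]{Chr}. The other rates are attained for \emph{every} bounded average $V_0$ and \emph{every} pole.

\begin{thm}\label{t:sharp}
Let $V_0\in L_c^\infty(\R^d)$, and let $\lambda_0$ be a pole of $R_{V_00}$ of order $r$. There is a real $\varphi\in C_c^\infty(\R^d)$ such that the following hold for potentials $V=V_0(x)+\varphi(x)h(\theta)$, with $h$ real and of mean zero.
\begin{enumerate}
\item Given $0\leq s\leq2$ and a positive sequence $(c_l)\in\ell^2$, there is a continuous $h\in H^s(\Sph^1)$ with $E_l^{\,r}\geq l^{-s}c_l-Cl^{-2}$ for all large $l$. If $s<3/2$, we can take $C=0$.
\item Given $0<\delta\leq1/2$, there is a continuous $h$ for which \eqref{eq:old} holds and $E_l^{\,r}\geq cl^{-\delta}$ for some $c>0$ and infinitely many $l$.
\item Given $p<2$ as in \eqref{eq:hyp} and $a<p'$, there is an $h\in L^p(\Sph^1)$ with $(E_l^{\,r})\notin\ell^a$.
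\end{enumerate}
\end{thm}

Thus $\ell^2$ is the exact answer for bounded potentials. By part (1) with $s=0$, no bound $E_l=O(l^{-\epsilon})$ holds for all continuous potentials.

Our last theorem extends the resonant rigidity of the zero potential on $\R\times\Sph^1$ from smooth potentials to the class \eqref{eq:hyp}.

\begin{thm}\label{t:rigid}
Let $V\in L^p_c(\R\times\Sph^1;\R)$, $p>1$, $V\not\equiv0$. Then $-\Delta+V$ has a negative eigenvalue, or there are $\lambda_0\neq0$ and resonances $z_l$ at the $l$th threshold with $z_l\to\lambda_0$. In particular, $-\Delta+V$ and $-\Delta$ do not have the same resonances.
\end{thm}

The smooth result \cite[Theorem 1.8]{Chr} uses only high energy resonances, whereas we also use eigenvalues. We do not treat disks whose radius grows with $l$, or the point $z=0$ when $d$ is even, which is not a point of $\Lambda$.

\subsection{Relation to previous work}
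The closest earlier work is \cite{Chr}, and we know of no later sharpening of its localization theorems. We take from it the comparison with $V_0$, the use of an operator whose square is small, the use of Gohberg--Sigal theory \cite{GS}, and the cancellation between the modes $l+m$ and $l-m$. The exponent $1/r$ appears there for $\lambda_0=0$. That paper was in turn influenced by Drouot's work on highly oscillatory potentials \cite{Dr}. Resonances on a fixed sheet for potentials on cylinders are counted in \cite{Chr04}.

Our rates are analogous to the classical asymptotics for the periodic eigenvalues of Hill's operator, whose gap lengths are square summable for $L^2$ potentials \cite{MO}. The reduction to the modes $e^{\pm il\theta}$ parallels the Lyapunov--Schmidt method surveyed in \cite{DM}. In the present problem the other modes carry continuous spectrum, and the resolvent on them is only $O(l^{-1/2})$.

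For unbounded potentials we rely on the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS}. Its use for complex potentials follows Frank \cite{Fr}; see \cite{DKS} for related estimates on compact manifolds. Gaining decay by summing a resolvent weight over a parameter is an idea that we take from Haberman and Tataru \cite{HT}. Theorem~\ref{t:sharp}(1) uses Kislyakov's version \cite{Ki} of a theorem of de Leeuw, Kahane and Katznelson \cite{dLKK}.

\subsection{Ideas from the proofs}
The main step is a bound, uniform in $l$, for the free resolvent on the modes $|k|\neq l$, acting between the dual Sobolev exponents of $X$. We apply the Kenig--Ruiz--Sogge inequality on $\R^d$ to each mode and sum with the Hausdorff--Young inequality. At the critical exponent this produces $\sum_{|k|\leq2l,\,|k|\neq l}|l^2-k^2|^{-1/2}$, which is bounded.

With this bound the resonances near $\lambda_0$ become the zeros of a finite determinant. The first order term of the matrix involves only $V_{\pm2l}$. The higher order terms are controlled by the denominators $|\xi|^2+m^2+2lm$. For fixed $\xi$ and $m\neq0$ these form an arithmetic progression in $l$, so the higher order terms are much smaller on average than they are for individual $l$.

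\subsection{Organization}
Section~\ref{s:res} contains the resolvent estimates, and Section~\ref{s:mult} the reduction to a matrix. Theorems~\ref{t:main} and~\ref{t:coeff} are proved in Section~\ref{s:loc}. Theorems~\ref{t:sob}, \ref{t:sharp} and~\ref{t:rigid} are proved in Sections~\ref{s:sob}, \ref{s:sharp} and~\ref{s:rigid}. Section~\ref{s:cos} treats an example.

\section{Notation and conventions}

Fix a closed ball $K\subset\R^d$ centered at $0$ such that $V$ is supported in the interior of $X_K=K\times\Sph^1$. Functions on $K$ or $X_K$ are extended by zero. We use the measure $dx\,d\theta/2\pi$, and $\langle\cdot,\cdot\rangle$ is the \emph{bilinear} pairing. We set $(f\otimes g)u=\langle g,u\rangle f$. A hat denotes the Fourier transform in $x$.

For $F=\sum_kF_k(x)e^{ik\theta}$ put $\Pi_kF=F_ke^{ik\theta}$ and $\pr_l=\Pi_l+\Pi_{-l}$. Operators in $x$ act on functions on $X$ mode by mode. We write $\Vd=V-V_0$.

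We use the exponents
\[
\tilde p=\min(p,2),\qquad
p_0=\begin{cases}(d+1)/2,&d\geq2,\\ \tilde p,&d=1,\end{cases}
\qquad q=2p_0',\qquad\kappa=\frac2{d+1}.
\]
They satisfy
\begin{equation}\label{eq:exp}
\frac1{q'}=\frac1q+\frac1{p_0}=\frac12+\frac1{2p_0},\qquad
\kappa p_0\geq1,\qquad q'\leq\tilde p,\qquad p_0\leq p,\qquad\frac1{p_0}<\frac2d .
\end{equation}
Also $H^1(X)\subset L^q(X)$, and multiplication by $W\in L^{p_0}$ maps $L^q$ to $L^{q'}$ with norm at most $\|W\|_{p_0}$. For $1<a\leq2$, the inequalities of Hausdorff--Young and Minkowski give
\begin{equation}\label{eq:HY}
\big\|(\|F_k\|_a)_k\big\|_{\ell^{a'}}\leq\|F\|_a,\qquad
\|F\|_{a'}\leq\big\|(\|F_k\|_{a'})_k\big\|_{\ell^a}.
\end{equation}

We fix $\rho$, and always take $|z|<\rho$ and $l$ sufficiently large. Constants $C,c>0$ may change from line to line and are independent of $l$, $z$, $k$ and $\xi$.

\section{Euclidean estimates and continuation of the resolvent}\label{s:res}

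\subsection{The Euclidean resolvent}
Let $R_{00}(\lambda)$ be the continuation of $(-\Delta_0-\lambda^2)^{-1}$ to $\Lambda$, and set $G(\lambda)=1_KR_{00}(\lambda)1_K$. For $1<a<\infty$ this is holomorphic as a map $L^a(K)\to W^{2,a}(K)$, with one exception. If $d=1$, the kernel is $\frac i{2\lambda}e^{i\lambda|x-x'|}$, and there is a pole at $0$ with principal part $\frac i{2\lambda}1\otimes1$. By \eqref{eq:exp}, $G(\lambda):L^{q'}(K)\to L^q(K)$ is compact. Put
\[
\Gamma=\{\Im\tau\geq0,\ |\tau|\geq1\}\cup\{\Re\tau\geq1,\ -1\leq\Im\tau\leq0\},
\]
with $-\pi/2<\arg\tau\leq\pi$.

\begin{lemma}\label{l:free}
For any ball $K$, and for $\tau\in\Gamma$, $t>0$ and $f\in L^{q'}(K)$,
\begin{gather}
\|G(\tau)\|_{L^2\to L^2}\leq C|\tau|^{-1},\qquad\|G(\tau)\|_{L^{q'}\to L^q}\leq C|\tau|^{-\kappa},\label{eq:free}\\
t^{d-2}\int_{\Sph^{d-1}}|\hat f(t\omega)|^2d\omega\leq Ct^{-\kappa}\|f\|_{q'}^2.\label{eq:ST}
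\end{gather}
\end{lemma}

\begin{proof}
For $\Im\tau\geq0$ the bounds \eqref{eq:free} are known. The first is Agmon's estimate \cite{Ag}. The second holds for all $\tau\neq0$ in the closed upper half plane. This is \cite{KRS} if $d\geq3$, see \cite{Fr} for $d=2$, and it follows from the kernel if $d=1$.

By Stone's formula and analytic continuation,
\begin{equation}\label{eq:jump}
\big\langle g,\big(G(\tau)-G(e^{i\pi}\tau)\big)f\big\rangle=\frac{i\,\tau^{d-2}}{2(2\pi)^{d-1}}\int_{\Sph^{d-1}}\hat g(-\tau\omega)\hat f(\tau\omega)\,d\omega .
\end{equation}
Taking $\tau=t$ and $g=\bar f$ gives \eqref{eq:ST}, which is the Stein--Tomas inequality. For $t\geq1$ it also bounds the left side of \eqref{eq:ST} by $Ct^{-1}\|f\|_2^2$.

Now let $\tau=t-ib$ with $t\geq1$ and $0\leq b\leq1$. Then
\[
\hat f(\tau\omega)=\sum_{\alpha\in\mathbb N_0^d}\frac{(-b\omega)^\alpha}{\alpha!}\,\widehat{x^\alpha f}(t\omega).
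\]
Since $K$ is bounded, both restriction inequalities persist with $\hat f(\pm\tau\omega)$ in place of $\hat f(t\omega)$. As $e^{i\pi}\tau$ is in the closed upper half plane, \eqref{eq:jump} gives \eqref{eq:free}.
\end{proof}

\begin{lemma}\label{l:symbol}
For $\tau\in\Gamma$, $G(\tau)$ is the restriction to $K$ of a Fourier multiplier whose symbol $g_\tau$ satisfies
\begin{gather}
|g_\tau(\xi)|\leq C\big(|\tau|+\big||\xi|^2-\tau^2\big|\big)^{-1},\label{eq:sym1}\\
\big|(|\xi|^2-\tau^2)g_\tau(\xi)-1\big|\leq C|\tau|^{-2}\qquad\text{if }\big||\xi|^2-\tau^2\big|\geq|\tau|^2/4.\label{eq:sym2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\phi_1,\phi_2\in C_c^\infty(\R^d)$ such that $\phi_1(x)=1$ for $|x|\leq\operatorname{diam}K+2$, and $\phi_2$ is supported in the unit ball and has integral $1$. For $\phi\in C_c^\infty(\R^d)$ set
\[
I(\phi)=\big\langle\phi e^{-ix\cdot\xi},R_{00}(\tau)(\phi_2e^{ix\cdot\xi})\big\rangle,\qquad g_\tau(\xi)=I(\phi_1).
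\]
Then $g_\tau$ is the Fourier transform of the convolution kernel of $R_{00}(\tau)$ multiplied by $\int\phi_1(\cdot+y)\phi_2(y)\,dy$. This factor equals $1$ on $K-K$, so $g_\tau$ represents $G(\tau)$.

Lemma~\ref{l:free}, on a larger ball, gives $|I(\phi)|\leq C_\phi/|\tau|$. Integration by parts gives
\begin{equation}\label{eq:ibp}
(|\xi|^2-\tau^2)I(\phi)=\int\phi\phi_2+I(\Delta_0\phi)-2i\sum_j\xi_jI(\partial_j\phi).
\end{equation}
If $||\xi|^2-\tau^2|<|\tau|^2/4$, then $|\xi|\leq2|\tau|$, and the right side is bounded.

Otherwise $||\xi|^2-\tau^2|\geq c(|\xi|+|\tau|)^2$. If $\phi$ vanishes near the support of $\phi_2$, two applications of \eqref{eq:ibp} give $|I(\phi)|\leq C_\phi|\tau|^{-1}(|\xi|+|\tau|)^{-2}$. Using this for the derivatives of $\phi_1$ in \eqref{eq:ibp} proves \eqref{eq:sym2}.

In both cases $(|\xi|^2-\tau^2)g_\tau$ and $\tau g_\tau$ are bounded, which is \eqref{eq:sym1}.
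\end{proof}

\subsection{The resolvent on $X$}
For $|k|\neq l$ put
\[
t_k=|l^2-k^2|^{1/2}\geq\sqrt{2l-1},\qquad w_k(\xi)=\big(t_k+\big||\xi|^2+k^2-l^2\big|\big)^{-1}.
\]
Let $\tau_k(z)=(z^2+l^2-k^2)^{1/2}$, with $\tau_k(0)=t_k$ if $|k|<l$ and $\tau_k(0)=it_k$ if $|k|>l$. Then $|\tau_k(z)-\tau_k(0)|\leq\rho^2/t_k$. So for large $l$ we have $\tau_k\in\Gamma$ and
\begin{equation}\label{eq:gw}
|g_{\tau_k}(\xi)|\leq Cw_k(\xi).
\end{equation}
By separation of variables, the free resolvent cut off to $X_K$ is
\[
R_0(z)=G(z)\pr_l+T_l(z),\qquad T_l(z)=\sum_{|k|\neq l}G(\tau_k(z))\Pi_k .
\]
The operator $T_l$ is symmetric for $\langle\cdot,\cdot\rangle$. For $0<\alpha<1$ define
\[
\|F\|_{l,\alpha}^2=\sum_{|k|\neq l}\int t_k^{-\alpha}w_k(\xi)^{1-\alpha}|\hat F_k(\xi)|^2d\xi,
\]
and note that
\begin{equation}\label{eq:wchain}
w_k\leq t_k^{-\alpha}w_k^{1-\alpha}\leq t_k^{-1}\leq l^{-1/2}.
\end{equation}

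\begin{prop}\label{p:T}
The following hold uniformly in $z$.
\begin{enumerate}
\item $\|T_l\|_{L^{q'}\to L^q}\leq C$.
\item $\|T_lF\|_q\leq C_\alpha\|F\|_{l,\alpha}$ and $|\langle\tilde F,T_lF\rangle|\leq C\|\tilde F\|_{l,\alpha}\|F\|_{l,\alpha}$ for $F,\tilde F\in L^2(X_K)$.
\item If $W\in L^{p_0}(X_K)$, then $T_lW$ is compact on $L^q(X_K)$ and its norm tends to $0$ as $l\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The bilinear estimate in (2) follows from \eqref{eq:gw}, \eqref{eq:wchain} and Cauchy--Schwarz.

For $|k|>2l$ we have $w_k\leq C(1+|\xi|^2+k^2)^{-1}$. So this part of $T_l$ is bounded from $H^{-1}(X)$ to $H^1(X_K)$, and it maps $F$ to a function with $H^1$ norm at most $C\|F\|_{l,\alpha}$. By the Sobolev embedding it satisfies the $L^q$ bounds in (1) and (2).

Let $T_l'$ be the remaining part, and let $k$ now range over $|k|\leq2l$, $|k|\neq l$. Since $\kappa p_0\geq1$,
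\begin{equation}\label{eq:sum}
\sum_kt_k^{-\kappa p_0}\leq\sum_kt_k^{-1}\leq4\sum_{j=1}^l(lj)^{-1/2}\leq8 .
\end{equation}
By \eqref{eq:HY}, \eqref{eq:free}, H\"older's inequality, and \eqref{eq:HY} again,
\[
\|T_l'F\|_q\leq C\big\|(t_k^{-\kappa}\|F_k\|_{q'})\big\|_{\ell^{q'}}
\leq C\big\|(t_k^{-\kappa})\big\|_{\ell^{p_0}}\big\|(\|F_k\|_{q'})\big\|_{\ell^q}\leq C\|F\|_{q'} .
\]
This proves (1).

For (2), let $f\in L^{q'}(K)$. Polar coordinates with $y=|\xi|^2$, and \eqref{eq:ST}, give
\[
\int t_k^\alpha w_k^{1+\alpha}|\hat f|^2d\xi\leq C\|f\|_{q'}^2\int_0^\infty\frac{t_k^\alpha\,y^{-\kappa/2}\,dy}{(t_k+|y+k^2-l^2|)^{1+\alpha}}\leq C_\alpha t_k^{-\kappa}\|f\|_{q'}^2 .
\]
Indeed, on $y\geq t_k^2/2$ we use $y^{-\kappa/2}\leq Ct_k^{-\kappa}$, and on $y\leq t_k^2/2$ the denominator is at least $ct_k^{2+2\alpha}$. By \eqref{eq:gw}, Cauchy--Schwarz and duality,
\[
\|G(\tau_k)F_k\|_q\leq C_\alpha t_k^{-\kappa/2}\Big(\int t_k^{-\alpha}w_k^{1-\alpha}|\hat F_k|^2d\xi\Big)^{1/2}.
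\]
Now use \eqref{eq:HY}, H\"older's inequality with $1/q'=1/(2p_0)+1/2$, and \eqref{eq:sum}. This proves (2).

By (1) and density, it suffices to prove (3) for bounded $W$. Then (2) and \eqref{eq:wchain} give $\|T_lWF\|_q\leq Cl^{-1/4}\|F\|_q$. Compactness holds because, for fixed $l$, $T_l$ maps $L^2$ to $H^2(X_K)$.
\end{proof}

The family $T_l(z):L^{q'}\to L^q$ is bounded, and is holomorphic on the dense set of trigonometric polynomials, so it is holomorphic. For $z$ in the first quadrant, apart from a discrete set of eigenvalues, the resolvent $R_V(z)$ cut off to $X_K$ satisfies
\begin{equation}\label{eq:resid}
R_V=(I+R_0V)^{-1}R_0,\qquad(I+R_0V)^{-1}=I-R_VV .
\end{equation}
The meromorphic Fredholm theorem on $L^q(X_K)$ now continues $R_V$ to $\{z\in\Lambda:|z|<\rho\}$, with poles of finite rank. In the same way, for $W\in L^{p_0}(K)$, the operator $R_{W0}=(I+GW)^{-1}G$ continues to $\Lambda$.

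The poles and their orders do not depend on $K$. Where $R_0$ is holomorphic this follows from $R_V=R_0-R_0VR_0+R_0VR_VVR_0$. For $d=1$ and $z=0$ it follows from uniqueness for ordinary differential equations, applied mode by mode outside the support of $V$ to the range of the leading Laurent coefficient.

\section{Multiplicities of poles and reduction to a matrix}\label{s:mult}

Let $Y(z)$ be a meromorphic family of compact operators on a Banach space, with principal parts of finite rank and with $I+Y(z)$ invertible somewhere. Set
\[
M(I+Y,z_0)=\frac1{2\pi i}\tr\oint Y'(z)(I+Y(z))^{-1}dz,
\]
the integral being over a small circle about $z_0$. We use three facts from \cite{GS}; see also \cite[Appendix C]{DZ}.
\begin{itemize}
\item[(M1)] $M$ is an integer, and is additive under products.
\item[(M2)] If $Y$ is holomorphic at $z_0$, then $M\geq0$, with equality exactly when $I+Y(z_0)$ is invertible.
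\item[(M3)] If $Y$ factors meromorphically through $\C^n$, then $M=\ord_{z_0}\det(I+Y)$. Here poles have negative order.
\end{itemize}

Let $\iota(z)=1$ if $d=1$ and $z=0$, and $\iota(z)=0$ otherwise. We define the multiplicities on $\R^d$ and at the $l$th threshold by
\[
\mu_0(z)=M(I+GV_0,z)+\iota(z),\qquad\mu_l(z)=M(I+R_0V,z)+2\iota(z).
\]
For bounded $V$, cyclicity of the trace identifies $M(I+R_0V,z)$ with $M(I+VR_0,z)$ computed on $L^2$. So by \cite[Proposition 4.3]{Chr}, for $z\neq0$ these are the multiplicities of that paper.

Multiplying out shows that for $W\in L^{p_0}(K)$
\begin{equation}\label{eq:factor}
I+R_0V=(I+GW\pr_l)\big(I+(R_{W0}\pr_l+T_l)(V-W\pr_l)\big).
\end{equation}

\begin{lemma}
The integers $\mu_0(z)$ and $\mu_l(z)$ are nonnegative. They are positive exactly at the poles of $R_{V_00}$ and $R_V$, respectively.
\end{lemma}

\begin{proof}
If $\iota(z)=0$, use (M2) and \eqref{eq:resid}, or its analog on $\R^d$.

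Let $d=1$ and $z=0$, and write $G=\frac i{2z}1\otimes1+G_0(z)$. For a small constant $W\neq0$ on $K$,
\[
I+GW=(I+G_0W)(I+z^{-1}Y(z)),
\]
where $Y$ is holomorphic of rank one and $\tr Y(0)\neq0$. The last factor has determinant $1+z^{-1}\tr Y$, and its inverse $I-(z+\tr Y)^{-1}Y$ is holomorphic at $0$. Hence $M(I+GW,0)=-1$, and $R_{W0}=W^{-1}(I-(I+GW)^{-1})$ is holomorphic at $0$.

By \eqref{eq:factor}, $\mu_l(0)=M(I+\tilde R\tilde V,0)$, where $\tilde R=R_{W0}\pr_l+T_l$ is holomorphic at $0$ and $\tilde V=V-W\pr_l$. The identities \eqref{eq:resid} hold with $\tilde R,\tilde V$ in place of $R_0,V$, so (M2) applies. The argument for $\mu_0(0)$ is the same.
\end{proof}

Fix $\lambda_0$ and $D$ as in Theorem~\ref{t:main}, with $D\subset\{|z|<\rho\}$.

\begin{lemma}\label{l:polar}
There are linearly independent $u_1,\dots,u_N\in L^\infty(K)$ and symmetric matrices $A_1,\dots,A_r$, with $A_r\neq0$, such that
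\[
R_{V_00}(z)=\sum_{i,j}A(z)_{ij}\,u_i\otimes u_j+\Rreg(z),\qquad A(z)=\sum_{n=1}^r\frac{A_n}{(z-\lambda_0)^n},
\]
with $\Rreg:L^{q'}\to L^q$ holomorphic near $D$. If $V_0$ is bounded, then $u_j\in W^{2,a}(K)$ for all $a<\infty$.
\end{lemma}

\begin{proof}
The coefficients of the principal part are symmetric operators of finite rank. Let the $u_j$ be a basis of the sum $\mathcal U\subset L^q(K)$ of their ranges. This gives the expansion.

Comparing principal parts in $R_{V_00}=G-GV_0R_{V_00}$ gives $\mathcal U\subset\C1+\sum_nG_nV_0\,\mathcal U$, where the $G_n$ are the Laurent coefficients of $G$ at $\lambda_0$. So if $\mathcal U\subset L^b$ with $b\geq q$, then $\mathcal U\subset W^{2,a}$ with $1/a=1/b+1/p_0$. Since $1/p_0<2/d$, the Sobolev embedding lowers $1/b$ by a fixed amount, and after finitely many steps $\mathcal U\subset L^\infty$. One more step proves the last assertion.
\end{proof}

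Set
\[
S(z)=\Rreg(z)\pr_l+T_l(z),\qquad U=V-V_0\pr_l .
\]
We index $\C^{2N}$ by pairs $(j,\sigma)$ with $\sigma=\pm1$. Let $J$ send the corresponding basis vector to $u_je^{i\sigma l\theta}$, and put $(J^\dagger F)_{j\sigma}=\langle u_je^{-i\sigma l\theta},F\rangle$. With $\mathbf A=A\otimes I_2$, we have $R_{V_00}\pr_l+T_l=S+J\mathbf AJ^\dagger$.

\begin{prop}\label{p:red}
For large $l$, $I+SU$ is invertible on $L^q(X_K)$ for $z\in D$, with uniformly bounded inverse. The matrix
\[
\cM_l(z)=J^\dagger U(I+SU)^{-1}J
\]
is holomorphic near $D$, and for $z\in D$
\begin{equation}\label{eq:count}
\mu_l(z)=2\mu_0(z)+\ord_z\det(I+\mathbf A\cM_l).
\end{equation}
If instead $D$ contains no pole of $R_{V_00}$, then $\mu_l=0$ on $D$ for large $l$.
\end{prop}

\begin{proof}
We have $SU=\Rreg\pr_l\Vd+T_lV$. The first term is uniformly bounded, and the second tends to $0$ in norm by Proposition~\ref{p:T}. The square of the first term contains the factor
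\begin{equation}\label{eq:PVP}
\pr_l\Vd\pr_l=V_{2l}e^{2il\theta}\Pi_{-l}+V_{-2l}e^{-2il\theta}\Pi_l .
\end{equation}
Its norm from $L^q$ to $L^{q'}$ is at most $\|V_{2l}\|_{p_0}+\|V_{-2l}\|_{p_0}$. This tends to $0$, because trigonometric polynomials are dense in $L^{p_0}(X_K)$. Thus $\|(SU)^2\|\to0$ uniformly on $D$, and the Neumann series gives the first claim.

By \eqref{eq:factor} with $W=V_0$,
\[
I+R_0V=(I+GV_0\pr_l)\big(I+J\mathbf AJ^\dagger U(I+SU)^{-1}\big)(I+SU).
\]
Now \eqref{eq:count} follows from (M1)--(M3). If $D$ contains no pole, the same argument applies with $\Rreg=R_{V_00}$ and without the middle factor.
\end{proof}

\section{Localizing the resonances: proofs of Theorems \ref{t:main} and \ref{t:coeff}}\label{s:loc}

Put $f_j=\Vd u_j\in L^p(X_K)$, and define
\begin{gather*}
B_l=J^\dagger\Vd J,\qquad Q_l(z)=J^\dagger\Vd T_l(z)\Vd J,\\
\beta_l=\|V_{2l}\|_{\tilde p}+\|V_{-2l}\|_{\tilde p},\qquad
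\eta_{l,a}=\max_{z\in D,\,j,\,\sigma}\|T_l(z)(f_je^{i\sigma l\theta})\|_a .
\end{gather*}
By \eqref{eq:PVP}, the $(i\sigma,j\sigma')$ entry of $B_l$ is $\int V_{2\sigma l}u_iu_j\,dx$ if $\sigma'=-\sigma$, and is $0$ otherwise. So $\|B_l\|\leq C\beta_l$. By \eqref{eq:HY}, $(\beta_l)\in\ell^{\tilde p'}$.

\begin{lemma}\label{l:expand}
On $D$ we have $\|\cM_l-B_l+Q_l\|\leq C(\beta_l^2+\eta_{l,q}^2)$. If $V$ is bounded, $\eta_{l,q}$ may be replaced by $\eta_{l,2}$.
\end{lemma}

\begin{proof}
Let $Z=U(I+SU)^{-1}$, which is uniformly bounded from $L^q$ to $L^{q'}$. We have $Z=U-USU+USZSU$, and also $UJ=\Vd J$ and $J^\dagger U=J^\dagger\Vd$. Therefore
\[
\cM_l=B_l-Q_l-J^\dagger\Vd\Rreg\pr_l\Vd J+J^\dagger\Vd SZS\Vd J .
\]
By \eqref{eq:PVP}, $\|\pr_l(f_je^{i\sigma l\theta})\|_{q'}\leq C\beta_l$, so the third term is $O(\beta_l^2)$. Since $S$ is symmetric, the entries of the last term are
\[
\big\langle S(f_ie^{-i\sigma l\theta}),\,ZS(f_je^{i\sigma'l\theta})\big\rangle,
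\]
and $\|S(f_je^{\pm il\theta})\|_a\leq C\beta_l+\eta_{l,a}$ for $a=2,q$. This proves the first assertion. If $V$ is bounded, then $Z=U-U(I+SU)^{-1}SU$ is also uniformly bounded on $L^2$, which proves the second.
\end{proof}

We now write $k=\sigma(l+m)$, so that $k^2-l^2=m^2+2lm$. For $m\neq0,-2l$, the quantities $t_k$ and $w_k$ become
\begin{equation}\label{eq:tw}
t=|m^2+2lm|^{1/2},\qquad w=\big(t+\big||\xi|^2+m^2+2lm\big|\big)^{-1}.
\end{equation}
For fixed $\xi$ and $m\neq0$, the numbers $|\xi|^2+m^2+2lm$ form an arithmetic progression in $l$ with step at least $2$. Hence
\begin{equation}\label{eq:AP}
\sum_{l:\,2l\neq-m}w^b\leq C_b\qquad\text{for }b>1,\text{ uniformly in }\xi\text{ and }m\neq0 .
\end{equation}

\begin{lemma}\label{l:average}
Let $\gamma_l=\max_D\|Q_l\|+\eta_{l,q}^2$. Then $(\gamma_l)\in\ell^a$ for every $a>1/(\tilde p-1)$. If $p\geq2$, then also $\gamma_l=o(l^{-1/2})$.
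\end{lemma}

\begin{proof}
For $f\in L^2(X_K)$,
\[
\|fe^{i\sigma l\theta}\|_{l,\alpha}^2=\sum_{m\neq0,-2l}\int t^{-\alpha}w^{1-\alpha}|\hat f_{\sigma m}(\xi)|^2d\xi .
\]
Given $b>1$, choose $\alpha$ with $(1-\alpha)b>1$. Minkowski's inequality and \eqref{eq:AP} give
\begin{equation}\label{eq:mink}
\big\|\big(\|fe^{i\sigma l\theta}\|_{l,\alpha}^2\big)_l\big\|_{\ell^b}\leq C\|f\|_2^2 .
\end{equation}
Moreover $l^{1/2}t^{-\alpha}w^{1-\alpha}$ is at most $1$, and tends to $0$ for fixed $\xi$ and $m$. By dominated convergence, $\|fe^{i\sigma l\theta}\|_{l,\alpha}^2=o(l^{-1/2})$. Together with Proposition~\ref{p:T}(2), this proves the lemma when $p\geq2$.

Let $p<2$, and choose any points $z_l\in D$. Consider the linear and bilinear maps
\[
f\mapsto\big(T_l(z_l)(fe^{i\sigma l\theta})\big)_l,\qquad
(\tilde f,f)\mapsto\big(\langle\tilde fe^{i\sigma'l\theta},T_l(z_l)(fe^{i\sigma l\theta})\rangle\big)_l .
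\]
For arguments in $L^{q'}$ they are bounded into $\ell^\infty(L^q)$ and $\ell^\infty$, by Proposition~\ref{p:T}(1). For arguments in $L^2$ they are bounded into $\ell^{2b}(L^q)$ and $\ell^b$, by Proposition~\ref{p:T}(2) and \eqref{eq:mink}.

Define $\vartheta$ by $1/p=(1-\vartheta)/q'+\vartheta/2$. By \eqref{eq:exp}, $\vartheta=1-p_0(2/p-1)\geq p-1$. Complex interpolation shows that for arguments in $L^p$ the two maps are bounded into $\ell^{2b/\vartheta}(L^q)$ and $\ell^{b/\vartheta}$. Since $f_j\in L^p$, and $b>1$ and the $z_l$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:coeff}]
By Lemma~\ref{l:expand}, $\max_D\|\cM_l\|\leq C(\beta_l+\gamma_l)$. Since $\tilde p'>1/(\tilde p-1)$, Lemma~\ref{l:average} shows that this sequence lies in $\ell^{\tilde p'}$, where $\tilde p'=\max(2,p')$. In particular it tends to $0$.

It follows that $\det(I+\mathbf A\cM_l)\to1$ uniformly on $\partial D$. By the argument principle, the orders of this determinant in $D$ add up to $0$ for large $l$. Then \eqref{eq:count} gives $\sum_{z\in D}\mu_l(z)=2\mu_0(\lambda_0)=2\mu$.

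If $z\in D\setminus\{\lambda_0\}$ is a resonance, the determinant vanishes at $z$, so $\|\mathbf A(z)\cM_l(z)\|\geq1$. As $\|\mathbf A(z)\|\leq C|z-\lambda_0|^{-r}$, we obtain
\begin{equation}\label{eq:E}
E_l^{\,r}\leq C\max_D\|\cM_l\|\leq C(\beta_l+\gamma_l).
\end{equation}
This gives the rates in both theorems. Finally, a compact set without poles is covered by finitely many closed disks without poles, and Proposition~\ref{p:red} applies to each of them.
\end{proof}

\section{Potentials with Sobolev regularity: proof of Theorem \ref{t:sob}}\label{s:sob}

In this section $V$ is bounded and $\Vd\in H^s(X)$, $0\leq s\leq2$. By Lemma~\ref{l:polar}, $u_j$ has a compactly supported extension lying in $W^{2,a}(\R^d)$ for all $a<\infty$. Multiplication by it is bounded on $L^2(X)$ and on $H^2(X)$, hence on $H^s(X)$. So $f_j\in H^s(X)$.

On the set of $(\xi,m)\in\R^d\times(\mathbb Z\setminus\{0\})$ define
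\[
n=|\xi|^2+m^2,\qquad d\nu=\sum_j\sum_{\sigma,\sigma'=\pm1}|\hat f_{j,\sigma m}(\sigma'\xi)|^2d\xi ,
\]
with counting measure in $m$. Then $\int n^sd\nu<\infty$. Let $w$ be as in \eqref{eq:tw}, with $w=0$ when $m=-2l$. Put
\[
\cN_l=\{n\leq l|m|\},\qquad\cR_l=\{n>l|m|\},\qquad\Theta_l=\int_{\cR_l}w\,d\nu .
\]
On $\cR_l$ we have $n>l$, so $\nu(\cR_l)\leq Cl^{-s}$. On $\cN_l$,
\begin{equation}\label{eq:N}
|m|\leq l,\qquad l|m|\leq t^2\leq3l|m|,\qquad w^{-1}\geq|n+2lm|\geq l|m| .
\end{equation}

\begin{lemma}\label{l:sob}
On $D$ we have $\|\cM_l-B_l\|\leq C(\beta_l^2+\Theta_l+l^{-1-s}+l^{-2})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:expand} it suffices to estimate $\eta_{l,2}^2$ and $Q_l$. By \eqref{eq:gw} and \eqref{eq:N},
\[
\eta_{l,2}^2\leq C\int w^2d\nu\leq C(l^{-2}+\Theta_l).
\]

The $(i\sigma,j\sigma)$ entry of $Q_l$ is
\begin{equation}\label{eq:diag}
(2\pi)^{-d}\sum_{m\neq0,-2l}\int g_{\tau_{l+m}}(\xi)\,\hat f_{i,-\sigma m}(-\xi)\,\hat f_{j,\sigma m}(\xi)\,d\xi .
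\end{equation}
If we replace $g_{\tau_{l+m}}$ by $1/(2lm)$ and sum over all $m\neq0$, we get
\[
\sum_{m\neq0}\frac1{2lm}\int V_{-m}V_mu_iu_j\,dx=0,
\]
because the summand is odd in $m$. So it is enough to bound the error made in this replacement.

On $\cR_l$ the error is at most $C\Theta_l+Cl^{-1}\nu(\cR_l)\leq C(\Theta_l+l^{-1-s})$. On $\cN_l$, \eqref{eq:N} shows that \eqref{eq:sym2} applies for large $l$. Since $n\geq1$,
\[
g_{\tau_{l+m}}(\xi)=\frac{1+O((l|m|)^{-1})}{2lm+n-z^2}=\frac1{2lm}+O\Big(\frac n{l^2m^2}\Big).
\]
On $\cN_l$ we have $n/(l^2m^2)\leq n^sl^{-2}$ if $s\geq1$, and $n/(l^2m^2)\leq n^sl^{-1-s}$ if $s\leq1$. This gives the required bound for \eqref{eq:diag}.

The other entries of $Q_l$ have the form \eqref{eq:diag} with $\hat f_{i,\sigma m^*}$ in place of $\hat f_{i,-\sigma m}$, where $m^*=-2l-m$. The weight $w$ is unchanged by $m\mapsto m^*$. By Cauchy--Schwarz, the region where both $(\xi,m)$ and $(\xi,m^*)$ lie in $\cR_l$ contributes at most $C\Theta_l$. If one of them lies in $\cN_l$, then $w\leq1/l$, and the other index has modulus at least $l$. So the remaining region contributes at most
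\[
Cl^{-1}\nu(\{|m|\geq l\})^{1/2}\leq Cl^{-1-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sob}]
We have $l^s\Theta_l\leq\int wn^sd\nu$. By \eqref{eq:AP} and Minkowski's inequality, this sequence is in $\ell^2$. Also $(l^s\beta_l)\in\ell^2$, because $\Vd\in H^s(X)$. The theorem follows from Lemma~\ref{l:sob} and the first inequality in \eqref{eq:E}.
\end{proof}

\section{Sharpness of the rates: proof of Theorem \ref{t:sharp}}\label{s:sharp}

Fix $V_0\in L_c^\infty(\R^d)$, a ball $K$ containing its support in the interior, and a pole $\lambda_0$. For $\varphi$ supported in $K$ let $\Phi$ be the matrix with entries $\int\varphi u_iu_j\,dx$. Put $H(x,y)=\sum_{i,j}(A_r)_{ij}u_i(x)u_j(y)$. This function is symmetric and not identically zero, and
\[
\tr\big((A_r\Phi)^2\big)=\iint\varphi(x)\varphi(y)H(x,y)^2dx\,dy .
\]
If this vanished for all real $\varphi\in C_c^\infty(\operatorname{int}K)$, polarization would give $H^2=0$. We may therefore fix such a $\varphi$ for which $A_r\Phi$ has a nonzero eigenvalue.

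\begin{lemma}\label{l:lower}
Let $h$ be real with mean zero, and let $V=V_0+\varphi h$ satisfy \eqref{eq:hyp}. Set $\epsilon_l=\max_D\|\cM_l-B_l\|$. Then $E_l^{\,r}\geq c|h_{2l}|-C\epsilon_l$ for large $l$.
\end{lemma}

\begin{proof}
Let $b=|h_{2l}|$, which tends to $0$. It suffices to find $C_1\geq1$ such that $E_l^{\,r}\geq cb$ whenever $l$ is large and $b>C_1\epsilon_l$. Since $h$ is real,
\[
B_l=\Phi\otimes\begin{pmatrix}0&h_{2l}\\ \overline{h_{2l}}&0\end{pmatrix},
\]
and the second factor has eigenvalues $\pm b$. Put $z=\lambda_0+b^{1/r}y$. For $b>\epsilon_l$, uniformly for $y$ in compact subsets of $\C\setminus\{0\}$,
\[
\det\big(I+\mathbf A(z)\cM_l(z)\big)=\det\big(I-y^{-2r}(A_r\Phi)^2\big)+O\big(b^{1/r}+\epsilon_l/b\big).
\]
The first term on the right does not depend on $l$, tends to $1$ as $y\to\infty$, and has at least $2r$ distinct nonzero roots. Choose disjoint closed disks in $\C\setminus\{0\}$ about these roots, with no root on their boundaries. If $C_1$ and $l$ are large, Rouch\'e's theorem gives a zero of the left side in each disk. By \eqref{eq:count} these zeros are resonances, and they satisfy $|z-\lambda_0|^r\geq cb$.
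\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
First let $h\in H^s(\Sph^1)$ be bounded. Here $f_j=(\varphi u_j)h$ with $\varphi u_j\in H^2(\R^d)$, so the set $|\xi|^2\geq l/2$ has $\nu$-measure $O(l^{-2})$. On its complement $w\leq1/l$, because $t^2\geq2l-1$. Hence $\Theta_l\leq C(l^{-2}+l^{-1-s})$. Since $\beta_l=C|h_{2l}|\to0$, Lemmas~\ref{l:sob} and~\ref{l:lower} give
\begin{equation}\label{eq:lower}
E_l^{\,r}\geq c|h_{2l}|-C(l^{-1-s}+l^{-2}).
\end{equation}

(1) Choose $(c_l')\in\ell^2$ with $c_l'/(c_l+l^{-1})\to\infty$. If $s<3/2$, then $(l^{s-2})\in\ell^2$, and we also require $c_l'/l^{s-2}\to\infty$. Kislyakov's theorem \cite{Ki} says that for each $(a_m)\in\ell^2(\mathbb N_0)$ there is a continuous function $v$ on $\Sph^1$ with $v_m=0$ for $m<0$ and $|v_m|\geq|a_m|$ for $m\geq0$. Take such a $v$ with $|v_{2l}|\geq2^sc_l'$, and define $h$ by
\[
h_0=0,\qquad h_m=|m|^{-s}(v+\bar v)_m\quad(m\neq0).
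\]
Then $h$ is real and lies in $H^s$. It is continuous, because for $s>0$ the numbers $|m|^{-s}$ are the Fourier coefficients of an integrable function. As $|h_{2l}|\geq l^{-s}c_l'$, \eqref{eq:lower} proves (1).

(2) Take $h=\sum_{j\geq1}2^{-j\delta}\cos(2^j\theta)$, and use \eqref{eq:lower} with $s=0$ and $l=2^j$.

(3) Increasing $a$, we may assume $1/(p-1)<a<p'$. Let $h$ be $|\theta|^{1/a-1}$ on $(-\pi,\pi)$ minus its mean. Then $h\in L^p$ and $h_m\sim c|m|^{-1/a}$, so $(h_{2l})\notin\ell^a$. On the other hand, Lemmas~\ref{l:expand} and~\ref{l:average} show that $\epsilon_l\leq C(\beta_l^2+\gamma_l)$ lies in $\ell^a$. Now apply Lemma~\ref{l:lower}.
\end{proof}

For the potential in (1) with $s=0$, the proof of Lemma~\ref{l:lower} produces at least $2r$ distinct resonances for all large $l$. This explains our choice of multiplicity at $z=0$. Suppose that $d\geq5$ is odd, $V_0$ is real, and $0$ is a simple eigenvalue of $-\Delta_0+V_0$. Then $r=2$, while the multiplicity of \cite{Chr}, the dimension of the range of the principal part, is $1$. Since there are four resonances, the exact count would be false with that multiplicity.

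\section{Proof of Theorem \ref{t:rigid}, the rigidity of $V\equiv0$ when $d=1$}\label{s:rigid}

Suppose first that $\int_XV\leq0$. We use a standard trial function; compare \cite{Si}. Take a real $\phi\in C_c^\infty(X)$ with $\int V\phi<0$, and a real $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. For large $n$, the quadratic form of $-\Delta+V$ at $\chi(x/n)+\epsilon\phi$ equals
\[
O(1/n)+\int V+2\epsilon\int V\phi+\epsilon^2\int\big(|\nabla\phi|^2+V\phi^2\big).
\]
This is negative for small $\epsilon>0$ and large $n$. The essential spectrum is $[0,\infty)$, so there is a negative eigenvalue.

Now suppose that $\int_XV>0$. By Theorem~\ref{t:main} it suffices to show that $R_{V_00}$ has a nonzero pole. This is classical, see \cite{Zw} for much more, and we recall the argument. Let $y(x,\lambda)$ solve $-y''+V_0y=\lambda^2y$ with $y=e^{-i\lambda x}$ to the left of $K$. To the right of $K$ the function $e^{i\lambda x}(y'-i\lambda y)$ is the constant
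\[
\omega(\lambda)=-2i\lambda+\int V_0(x)y(x,\lambda)e^{i\lambda x}dx .
\]
Iterating the Volterra equation for $y$ shows that $\omega$ is entire of exponential type, and that $\omega(\lambda)=-2i\lambda+\int V_0+O(1/\lambda)$ as $\lambda\to+\infty$.

If $\omega$ had no nonzero zeros, Hadamard's theorem would give $\omega=c_0\lambda^ke^{c_1\lambda}$. The asymptotics would then force $\omega=-2i\lambda$ and $\int V_0=0$, a contradiction. So $\omega(\lambda_0)=0$ for some $\lambda_0\neq0$. Then $y(\cdot,\lambda_0)$ is outgoing, so it is annihilated by $I+G(\lambda_0)V_0$. Hence $\lambda_0$ is a pole of $R_{V_00}$.\qed

\section{The potential $V(x,\theta)=2W(x)\cos\theta$ on $\R\times\Sph^1$}\label{s:cos}

For this potential $V_0=0$, and $R_{00}$ has only the pole $\lambda_0=0$, with $r=\mu=1$. Also $V_{\pm2l}=0$, so Theorem~\ref{t:coeff} gives $E_l=o(l^{-1/2})$. We show that nothing better is true. The case $W=1_{[-1,1]}$ is computed to higher precision in \cite[Proposition 12.3]{Chr}.

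\begin{prop}\label{p:cos}
Let $W\in L^\infty_c(\R;\R)$. Both resonances near $0$ at the $l$th threshold satisfy
\[
\Re z=-\frac{|\hat W(\sqrt{2l-1})|^2}{4\sqrt{2l-1}}+O(l^{-1}).
\]
For any positive sequence $\epsilon_l\to0$ there is a continuous $W$ such that $E_l\geq\epsilon_ll^{-1/2}$ for infinitely many $l$.
\end{prop}

\begin{proof}
In Lemma~\ref{l:polar} we have $N=1$, $u_1=1$ and $A(z)=i/(2z)$. By \eqref{eq:count}, a resonance $z\in D$ is an eigenvalue of $-\frac i2\cM_l(z)$. Here $\beta_l=0$ and $\eta_{l,2}=O(l^{-1/2})$, so Lemma~\ref{l:expand} gives $\cM_l=-Q_l+O(l^{-1})$. For large $l$,
\[
Q_l(z)=\big\langle W,\big(G(\tau_{l-1}(z))+G(\tau_{l+1}(z))\big)W\big\rangle\,I_2 .
\]
Since $\tau_{l\pm1}(z)-\tau_{l\pm1}(0)=O(l^{-1/2})$, the explicit kernel gives $Q_l(z)=Q_l(0)+O(l^{-1})$. Identifying $Q_l(0)$ with a scalar, we get $z=\frac i2Q_l(0)+O(l^{-1})$.

At $z=0$ the kernel of $G(\tau_{l+1})$ is real. The kernel of $G(\tau_{l-1})$ has imaginary part $\cos(t(x-x'))/(2t)$, where $t=\sqrt{2l-1}$. Hence $\Im Q_l(0)=|\hat W(t)|^2/(2t)$, which proves the formula.

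On the Banach space of real continuous functions supported in $[-1,1]$, the functionals $W\mapsto\hat W(\sqrt{2l-1})$ have norms bounded below for large $l$. By the uniform boundedness principle, there is a $W$ for which $|\hat W(\sqrt{2l-1})|^2/(\epsilon_l+l^{-1/2})$ is unbounded. This $W$ has the required property.
\end{proof}

\end{document}
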